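# A short proof of the regularity criterion for the Chen–Teo metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biquard and Gauduchon proved that a Chen–Teo metric has a smooth compactification with at worst conical singularities if and only if its normalized NUT charge is an integer, and they identified the boundary at infinity. We give a short proof that starts from the formula for the metric and works uniformly in the parameters. One complex 1-form gives both the rod vectors and the extension across the axis. The integrality criterion then follows from a single rescaling of four vectors in the plane.

## 1. Statement and background

### The metrics

We use the description of the Chen–Teo family [CT] given in [BG2, §§2–3], which comes from Tod's ansatz [T]. Fix $A>0$, points $z_1<z_2<z_3$, and slopes $-1<-p<q<1$. Put
$$(c_1,c_2,c_3)=\tfrac12(1-p,\ p+q,\ 1-q),\qquad f(z)=A+\sum_j c_j|z-z_j|,\qquad f_j=f(z_j).$$
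The $c_j$ are positive and have sum $1$. Set $z_0=-\infty$ and $z_4=+\infty$. The *rods* are the intervals $I_k=(z_k,z_{k+1})$, $0\le k\le 3$. On them $f$ has slopes $-1,-p,q,1$.

For $w=z+i\rho$ let $d_j=|w-z_j|$, and define
$$\xi=A+\sum c_jd_j,\qquad h=\sum\frac{c_j}{d_j},\qquad \zeta=\sum c_j\frac{w-z_j}{d_j},\qquad K=2Az+\sum c_j(z-z_j)d_j .$$
Note that $\operatorname{Im}\zeta=\rho h$. Let $H=\{\rho>0\}$. The metric on $H\times\mathbb R^2$ is
$$g=\frac{(dt-F\,d\phi)^2}{V}+V\rho^2d\phi^2+E\,|dw|^2, \tag{1}$$
where
$$E=\frac{\xi}{A}\bigl(\xi h-|\zeta|^2\bigr),\qquad V=\frac{E}{|\zeta|^2},\qquad F=\frac1A\Bigl(\frac{\xi^2\operatorname{Re}\zeta}{|\zeta|^2}-K\Bigr).$$
These are formulas (2.2) and (2.9)–(2.11) of [BG2], with $\phi=x_3$ and $E=e^{2\nu}$. The metric is Ricci-flat, but we shall not use this.

With $a=f_1^2/f_2^2$ and $b=f_3^2/f_2^2$, the *normalized total NUT charge* is
$$\mathbf n=\frac{p+q}{ab(1-p)(1-q)}\Bigl(a+b-\frac{a-1}{p}-\frac{b-1}{q}\Bigr). \tag{2}$$
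As in [BG2], $(a-1)/p$ means $2(z_2-z_1)/f_2$ when $p=0$, and $(b-1)/q$ means $2(z_3-z_2)/f_2$ when $q=0$.

### Regularity

A compactification along the invariant divisors is specified by a lattice $\Lambda\subset\mathbb R^2$ and four circle subgroups $S_k$ of $T=\mathbb R^2/2\pi\Lambda$. It is the space $M$ obtained from $\overline H\times T$ by dividing the fibres over $I_k$ by $S_k$, and the fibre over $z_j$ by $S_{j-1}S_j$. The divisor $D_k$ is the part of $M$ over $\overline{I_k}$. Nothing is added at infinity. The end of $M$ is $[R,\infty)\times L$, where the *boundary at infinity* $L$ lies over a large semicircle $|w|=R$.

The metric is *regular* if, for some such choice, $M$ is a smooth $T$-manifold extending $H\times T$ on which $g$ has at worst conical singularities along the $D_k$. The last condition means the following. In suitable equivariant coordinates $(xe^{i\theta_1},ye^{i\theta_2})$, the metric $g$ is obtained from a smooth invariant Riemannian metric by multiplying $d\theta_1$ and $d\theta_2$ by positive constants. The cone angles are $2\pi$ times these constants.

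The only consequence of conicality used in the "only if" direction is that the generator of $S_k$ has length tending to $0$ at $D_k$. Any weaker definition with this property therefore gives the same theorem.

The *lens space of type $\ell/n$* is the union of two solid tori in which the meridian of the second is $n\lambda-\ell\mu$, where $\mu$ and $\lambda$ are a meridian and a longitude of the first.

**Theorem** (Biquard–Gauduchon [BG2, Theorem 3.3]).

1. *The metric $g$ is regular if and only if $\mathbf n$ is an integer.*
2. *If $g$ is regular, its boundary at infinity is a lens space of type $\ell/\mathbf n$, where $\ell$ is a factor of $\mathbf n+1$. It is $S^3$ if $\mathbf n=-1$, and $S^1\times S^2$ if $\mathbf n=0$.*

### Previous work

The only earlier proof I know is that of [BG2, §3.1]. It takes the rod vectors and the extension of the metric across the divisors from [BG1, §7]. The rod vectors are written in terms of the boundary values of $F$, which blow up as a slope tends to zero. The proof solves four equations for the cone angles, determines two signs, and treats $pq=0$ by continuity. The converse is split into the cases $\mathbf n\ge0$, $\mathbf n<-1$ and $\mathbf n=-1$, with a further discussion of the signs of $p$ and $q$.

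Araneda and Lucietti [AL] simplified parts of [BG1] by working directly in the coordinates $(\rho,z)$, in order to classify smooth ALE metrics. Chen [C] simplified Tod's ansatz by taking essentially $\xi$ as the potential, and studied the resulting rod structures. Li and Sun [LS] treat cone angles for general toric Ricci-flat metrics.

### What is new

The contribution is the proof, which uses no result of [BG1] or [BG2]. It rests on three simplifications.

- We rewrite $g$ in a form (3) with no denominator $|\zeta|^2$. One formula then gives all the rod vectors, including those of slope zero.
- The same form shows, in one computation, that $g$ extends across a corner and both adjacent rods. No expansions or Kähler geometry are needed.
- The rescaling $(\ell_1,\ell_2)\mapsto(s\ell_1,\ell_2/s)$ in Section 3 replaces the equations for the angles and the sign analysis.

Several ingredients are kept from [BG2] and reproved here: the positivity estimate, the expression of $\mathbf n$ as a cross-ratio, the identity $\mathbf n=\ell_1\ell_2-1$, and the splitting of $L$ into solid tori. The lattice condition at a fixed point is classical [OR]. The use of parity in polar coordinates at a corner is also standard; see for example [O, §2.3].

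## 2. The rod vectors

The functions $\xi,h,\zeta,K,E$ are defined on all of $\mathbb C\setminus\{z_1,z_2,z_3\}$. The triangle and Cauchy–Schwarz inequalities give $|\zeta|^2\le1\le(\xi-A)h$. Hence
$$E\ge\xi h>0 .$$

Since $\operatorname{Im}\zeta=\rho h$, we have $A(F-i\rho V)=\xi^2/\zeta-K+i\rho\xi$ on $H$. Put $\omega=\zeta\,\bigl(dt-(F-i\rho V)\,d\phi\bigr)$. Then (1) becomes
$$g=E\,|dw|^2+\frac{|\omega|^2}{E},\qquad \omega=\zeta\,dt-\frac{\xi^2-\zeta\,(K-i\rho\xi)}{A}\,d\phi, \tag{3}$$
where $|\omega|^2=(\operatorname{Re}\omega)^2+(\operatorname{Im}\omega)^2$. Write $\det=dt\wedge d\phi$. The definition of $\omega$ also gives
$$\operatorname{Re}\omega\wedge\operatorname{Im}\omega=|\zeta|^2\rho V\det=\rho E\,\det . \tag{4}$$

Formula (3) defines $\omega$ on the rods as well. There $\xi=f$, $\zeta=f'$ and $K'=2f$. So on $I_k$
$$\omega=\det(\,\cdot\,,v_k),\qquad v_k=\frac{f^2-f'K}{A}\,\partial_t+f'\,\partial_\phi . \tag{5}$$
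The vector $v_k$ is constant, because $(f^2-f'K)'=2ff'-2ff'=0$ on $I_k$.

At $z_j$ the functions $f$ and $K$ are continuous, while $f'$ jumps by $2c_j$. Evaluating $v_{j-1}$ and $v_j$ there gives
$$\det(v_{j-1},v_j)=\frac{2c_jf_j^2}{A}>0 . \tag{6}$$
Evaluating $v_0$ at $z_1$ and $v_3$ at $z_3$ gives
$$A\det(v_0,v_3)=f_1^2+f_3^2-\int_{z_1}^{z_3}2f\,dz=f_2^2\Bigl(a+b-\frac{a-1}{p}-\frac{b-1}{q}\Bigr).$$
With the conventions in (2), this includes $pq=0$. Thus (2) says that $\mathbf n$ is a cross-ratio:
$$\mathbf n=\frac{\det(v_0,v_3)\,\det(v_1,v_2)}{\det(v_0,v_1)\,\det(v_2,v_3)} . \tag{7}$$
The right side does not change when the $v_k$ are rescaled independently.

The link with regularity is the following statement, proved in Section 4.

**Proposition.** *The space $M$ is a smooth compactification on which $g$ has at worst conical singularities if and only if the circles $S_k$ have primitive generators $e_k=\alpha_kv_k$, with $\alpha_k>0$, such that each pair $(e_{j-1},e_j)$ is a basis of $\Lambda$. The cone angle along $D_k$ is then $2\pi\alpha_k$.*

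## 3. Proof of the theorem

Call a choice of positive multiples $e_k=\alpha_kv_k$ *balanced* if the three determinants $\det(e_{j-1},e_j)$ are equal. By (6), balanced choices exist: take any $\alpha_0,\alpha_1>0$, and solve for $\alpha_2$ and then $\alpha_3$.

For a balanced choice, $\det(e_{j-1}+e_{j+1},e_j)=0$ for $j=1,2$. So there are real numbers $\ell_1,\ell_2$ with
$$e_0+e_2=\ell_1e_1,\qquad e_1+e_3=\ell_2e_2 .$$
Eliminating $e_2$ gives $e_3=(\ell_1\ell_2-1)e_1-\ell_2e_0$. By (7), therefore,
$$\ell_1\ell_2=\mathbf n+1,\qquad e_3=\mathbf n\,e_1-\ell_2e_0 . \tag{8}$$

Positively oriented bases of one lattice have equal determinants. Hence the three pairs $(e_{j-1},e_j)$ generate the same lattice exactly when the choice is balanced and $\ell_1,\ell_2\in\mathbb Z$. By the Proposition, $g$ is regular if and only if such a choice exists.

**Part 1.** If $g$ is regular, then $\mathbf n=\ell_1\ell_2-1$ is an integer.

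Conversely, let $\mathbf n\in\mathbb Z$ and take any balanced choice. Multiplying $e_0$ and $e_2$ by $s>0$ keeps it balanced and replaces $(\ell_1,\ell_2)$ by $(s\ell_1,\ell_2/s)$. If both numbers are zero, they are already integers. Otherwise, choose $s$ so that one of them becomes $\pm1$. By (8), the other becomes $\pm(\mathbf n+1)$, an integer. So $g$ is regular.

**Part 2.** Cut the semicircle $|w|=R$ at its midpoint. This splits $L$ into two solid tori with common boundary $T$ and meridians $e_0$ and $e_3$. Since $(e_0,e_1)$ is a basis of $\Lambda$, the vector $e_1$ is a longitude of the first. By (8), $L$ is the lens space of type $\ell_2/\mathbf n$, and $\ell_2$ is a factor of $\mathbf n+1$.

If $\mathbf n=-1$, the two meridians form a basis of $\Lambda$, so $L\cong S^3$. If $\mathbf n=0$, they agree up to sign, so $L\cong S^1\times S^2$. ∎

For an integer $\mathbf n\neq-1$, the same rescaling makes $|\ell_2|$ any prescribed positive divisor of $\mathbf n+1$. So every lens space allowed by the theorem occurs.

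## 4. Proof of the Proposition

### Necessity

Let $e_k\in\Lambda$ be a primitive generator of $S_k$. Its length tends to $0$ at $D_k$. By (3) and (5), its length tends to $|\det(e_k,v_k)|/\sqrt E$ at a point of $I_k$. So, after a choice of sign, $e_k=\alpha_kv_k$ with $\alpha_k>0$.

By (6), the circles $S_{j-1}$ and $S_j$ are distinct, so the fibre over $z_j$ is a fixed point of $T$. Linearize the action there. The representation is faithful, because $T$ acts freely on a dense set. It is therefore the standard action of $U(1)^2$ on $\mathbb C^2$. The only circles that fix a point other than the origin are the two factors. Hence $T=S_{j-1}\times S_j$, which means that $(e_{j-1},e_j)$ is a basis of $\Lambda$.

### Sufficiency

**The charts.** Fix $j\in\{1,2,3\}$ and write
$$w=z_j+u^2,\qquad u=x+iy,\qquad (t,\phi)=\theta_1e_{j-1}+\theta_2e_j .$$
Taking $x,y\ge0$, the map $(xe^{i\theta_1},ye^{i\theta_2})$ identifies the part of $M$ over $H\cup(z_{j-1},z_{j+1})$ with an open subset of $\mathbb C^2$. The rod $I_{j-1}$ lies in $\{x=0\}$, and $I_j$ lies in $\{y=0\}$. These three charts cover $M$.

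To see that they are compatible, note that
$$\rho=2xy,\qquad 2x^2=d_j+(z-z_j),\qquad 2y^2=d_j-(z-z_j).$$
So over $H\cup I_k$, for $k=j-1$ or $j$, the chart is smoothly equivalent to $(z,\rho e^{i\theta},e^{i\psi})$. Here $(t,\phi)=\theta e_k+\psi e'$, and $e'$ completes $e_k$ to a basis of $\Lambda$. Changing $e'$ replaces $(\theta,\psi)$ by $(\theta+m\psi,\pm\psi)$ with $m\in\mathbb Z$, which is a smooth change of these coordinates. Thus $M$ is a smooth $T$-manifold.

**The metric in a chart.** Let $u$ range over the open set where $w\notin(-\infty,z_{j-1}]\cup[z_{j+1},\infty)$. This set is symmetric in both axes. On it the $d_m$ with $m\ne j$ are positive and real-analytic, while
$$d_j=|u|^2,\qquad \bar u\,\frac{w-z_j}{d_j}=u .$$
So $\xi$, $K$, $|u|^2h$ and $\bar u\zeta$ are real-analytic, including at $u=0$. Hence so are $\bar u\omega$ and $P=|u|^2E$. The function $P$ is even in $x$ and in $y$, and $P\ge\xi|u|^2h\ge c_j\xi>0$.

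By (3), $\bar u\omega$ changes sign under $u\mapsto-u$ and is conjugated under $u\mapsto\bar u$. Its real part is thus odd in $x$ and even in $y$, and its imaginary part is even in $x$ and odd in $y$. We may therefore write
$$\bar u\,\omega=2P\,(x\beta+iy\gamma),$$
where $\beta$ and $\gamma$ are real combinations of $dt$ and $d\phi$ whose coefficients are analytic and even in both $x$ and $y$. Now (3) and (4) read
$$g=4P\,\bigl(dx^2+x^2\beta^2+dy^2+y^2\gamma^2\bigr),\qquad \det=2P\,\beta\wedge\gamma . \tag{9}$$

In particular $\beta$ and $\gamma$ are independent, and for every vector $v$
$$\det(\,\cdot\,,v)=2P\bigl(\gamma(v)\,\beta-\beta(v)\,\gamma\bigr).$$
We have $\omega=-2P\gamma$ on $I_{j-1}$ and $\omega=2P\beta$ on $I_j$. Comparison with (5) gives
$$(\beta,\gamma)(v_{j-1})=(1,0)\ \text{ on }\{x=0\},\qquad (\beta,\gamma)(v_j)=(0,1)\ \text{ on }\{y=0\}. \tag{10}$$

Let $\tilde g$ be the expression for $g$ in the angles defined by $(t,\phi)=\theta_1v_{j-1}+\theta_2v_j$. The expression for $g$ in our chart is obtained from $\tilde g$ by multiplying $d\theta_1$ by $\alpha_{j-1}$ and $d\theta_2$ by $\alpha_j$. It remains to show that $\tilde g$ is a smooth Riemannian metric in the coordinates $(xe^{i\theta_1},ye^{i\theta_2})$.

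In these coordinates, analytic functions even in $x$ and $y$ are smooth, and so are the forms $x^2d\theta_1$ and $y^2d\theta_2$. By (10) and evenness, $\beta_0=\beta-d\theta_1$ and $\gamma_0=\gamma-d\theta_2$ are combinations of these two forms with smooth coefficients. Therefore
$$\frac{\tilde g}{4P}=\bigl(dx^2+x^2d\theta_1^2+dy^2+y^2d\theta_2^2\bigr)+\beta_0\,(2x^2d\theta_1+x^2\beta_0)+\gamma_0\,(2y^2d\theta_2+y^2\gamma_0)$$
is smooth. By (9), the volume form of $\tilde g$ is $8P\det(v_{j-1},v_j)$ times the Euclidean one. This factor is positive everywhere, so $\tilde g$ remains positive definite on the axes.

Hence $g$ has at worst conical singularities, with angle $2\pi\alpha_k$ along $D_k$. ∎
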